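\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\MU}{\mathrm{MU}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of equivariant conservation of number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

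\begin{abstract}
We give a short proof of Brazelton's equivariant conservation of number. The orbits of the zeros of an equivariant section are conserved because, for each subgroup $H$, the $H$-fixed zeros are counted by ordinary Euler numbers on the $H$-fixed locus. The formula for the Euler number in a complex oriented theory follows from three explicit homotopies. No parametrized spectra, duality theory, bordism or nilpotence theorem is needed. As an illustration, we find the orbits of the 27 lines on a symmetric cubic surface without writing down the lines on any particular surface.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many classical counts, such as the 27 lines of Cayley and Salmon, are counts of the zeros of a section of a vector bundle. The answer does not depend on the section because it is an Euler number. If a finite group preserves the section, then it permutes the zeros, and we can ask for their orbits as well as their number. Brazelton proved that the orbits are also conserved.

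In this note we give a short proof of his theorem. A zero of a section is called \textit{simple} if the derivative there is a complex linear isomorphism. For a holomorphic section this says that the Jacobian determinant is nonzero.

\begin{theorem}\label{thm:main} \textit{(Equivariant conservation of number, \cite[Theorem~1.1]{Bra})} Let $G$ be a finite group, let $M$ be a closed almost complex $G$-manifold of complex dimension $n$, and let $E\to M$ be a complex $G$-vector bundle of rank $n$. Let $\sigma$ be a smooth equivariant section whose zeros are all simple.
\begin{enumerate}
\item[(a)] For every complex oriented $\RO(G)$-graded cohomology theory $A$, the Euler number $n(E)\in\pi_0^GA$ is well defined, and
\[
n(E)=\sum_{G\cdot x\subseteq Z(\sigma)}\Tr_{G_x}^G(1).
\]
\item[(b)] If $\sigma'$ is another such section, then $Z(\sigma)\cong Z(\sigma')$ as $G$-sets.
\end{enumerate}
\end{theorem}

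The proof in \cite{Bra} obtains (a) from a six functor formalism for parametrized $G$-spectra and Costenoble--Waner duality. It deduces (b) by taking $A=\MU_G$ and using the nilpotence theorem to show that the Burnside ring injects into $\pi_0^G\MU_G$.

Our main observation is that (b) needs no equivariant cohomology. An equivariant isomorphism of vector spaces restricts to an isomorphism on $H$-invariants. So the $H$-fixed zeros of $\sigma$ are the zeros of a section of $E^H\to M^H$, and they are still simple. The classical theory counts them, and these counts determine the $G$-set. Part (a) is a separate direct computation, which uses only excision, homotopy invariance, and the two basic properties of Thom classes.

The closest later work is by Bethea and Wickelgren \cite{BW}. They build a pushforward without parametrized spectra, and write Euler numbers as sums of transfers of local degrees by applying an equivariant degree theory to the universal zero locus over a space of sections. They also treat theories which are not complex oriented, and we do not. For holomorphic sections there is a familiar route to (b): join $\sigma$ to $\sigma'$ by a path avoiding the discriminant, and lift it to the covering space of solutions (see \cite{BLR} for the monodromy of such covers). That argument does not give (a), and it does not apply to smooth sections.

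The ingredients of our proof are classical. Recovering a $G$-set from its fixed point counts is due to Burnside \cite[Chapter~XII]{Bur}, and passing to fixed sets is the standard way to compute equivariant degrees \cite{Seg}. For vector fields the same principle appears in work of L\"uck and Rosenberg \cite{LR} and of Ebeling and Gusein-Zade \cite{EG}. Costenoble, Hudson and Tilson use degrees on fixed sets to determine $C_2$-equivariant Euler classes over projective spaces \cite{CHT}. Our proof of (a) is a Pontryagin--Thom argument, with the rescaling trick of \cite[\S6]{Mil}. We do not know of an earlier account that proves Theorem~\ref{thm:main} in this way.

The proof of (b) also computes the orbits. We illustrate this with Brazelton's main application, which he obtained by listing the lines on the Fermat cubic.

\begin{theorem}\label{thm:27} \cite[Theorem~1.2]{Bra} The lines on a smooth complex cubic surface defined by a symmetric polynomial form the $S_4$-set
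\[
[S_4/\langle(1\,2)\rangle]+[S_4/\langle(1\,2)(3\,4)\rangle]+[S_4/D_8].
\]
\end{theorem}

\subsection{Outline} In Section~\ref{sec:euler} we define the Euler number and prove part (a) of Theorem~\ref{thm:main}, as Theorem~\ref{thm:formula}. In Section~\ref{sec:orbits} we prove part (b), as Theorem~\ref{thm:orbits}. That section uses only the nonequivariant case of (a), so it can be read on its own. In Section~\ref{sec:27} we prove Theorem~\ref{thm:27}.

\section{Euler numbers}\label{sec:euler}

In this section we recall the definition of the Euler number and evaluate it on a section with simple zeros.

\begin{setup}\label{setup} Throughout, $G$ is a finite group and $M$ is a compact smooth $G$-manifold without boundary. Its tangent bundle $T$ carries an invariant complex structure of rank $n$. We fix a smooth complex $G$-vector bundle $E\to M$ of rank $n$ and a smooth equivariant section $\sigma$. At each point $x$ of $Z=Z(\sigma)$, we assume that the intrinsic derivative
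\[
d_x\sigma\colon T_x\to E_x
\]
is a complex linear isomorphism. The zeros are then isolated, so $Z$ is finite.
\end{setup}

\begin{remark} Complex linearity of $d_x\sigma$ is also used in \cite{Bra}, in the proof of Lemma~5.20, and the theorem fails without it even for the trivial group. On $S^2\subseteq\C\times\R$, the section $(z,t)\mapsto z$ of the trivial line bundle has two nondegenerate zeros, while the section $1$ has none.
\end{remark}

\subsection{Thom classes and integration}

Let $A$ be a multiplicative $\RO(G)$-graded cohomology theory.

\begin{notation} For a closed invariant subset $K\subseteq X$, write $A^\alpha_K(X)=A^\alpha(X,X-K)$. We identify the base of a vector bundle with its zero section. We write pullbacks as substitutions, so that $c(f(y))$ means $f^*c$. Pulling back a class takes the preimage of its support, and multiplying classes intersects their supports.
\end{notation}

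A \textit{complex orientation} of $A$ gives a Thom class $\tau_\xi\in A^{2k}_X(\xi)$ for each complex $G$-vector bundle $\xi\to X$ of rank $k$. We need only two of the usual axioms \cite[Definition~5.9]{Bra}, and only for compact manifolds $X$.
\begin{enumerate}
\item \textit{(Naturality)} Thom classes are preserved by equivariant bundle maps which are complex linear isomorphisms on fibers.
\item \textit{(Thom isomorphism)} For any real $G$-vector bundle $\eta\to X$, multiplication by $\tau_\xi$ is an isomorphism $A^\alpha_X(\eta)\to A^{\alpha+2k}_X(\eta\oplus\xi)$.
\end{enumerate}
The second is the Thom isomorphism for the pullback of $\xi$ to the pair $(\eta,\eta-X)$.

Let $V$ be an orthogonal representation of $G$, and let $K\subseteq U\subseteq V$ be invariant subsets with $K$ compact and $U$ open. Excision gives the Pontryagin--Thom map
\[
\int\colon A^V_K(U)\cong A^V_K(S^V)\longrightarrow \widetilde A^V(S^V)\cong\pi_0^GA.
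\]
The integral of a class does not change if we enlarge $K$, or shrink $U$ around $K$. Let $\iota\in A^V_{\{0\}}(V)$ be the suspension of $1$, so that $\int\iota=1$.

\begin{example}\label{ex:transfer} Let $Z\subseteq V$ be a finite invariant set. Let $D\subseteq V$ be an open ball about $0$, small enough that $(x,y)\mapsto x+y$ identifies $Z\times D$ with a neighborhood of $Z$. The class $\iota(y)\in A^V_Z(Z\times D)$ has integral
\[
\int\iota(y)=\sum_{G\cdot x\subseteq Z}\Tr_{G_x}^G(1).
\]
Indeed, the transfer $\Tr_{G_x}^G$ is by definition induced by the collapse $S^V\to(G\cdot x)_+\wedge S^V$ onto the balls around the orbit \cite[Chapter~IV]{LMS}.
\end{example}

\subsection{The Euler number}

Embed $M$ equivariantly in an orthogonal representation $V$. For instance, take any embedding $\phi\colon M\to\R^k$ and send $x$ to $(\phi(g^{-1}x))_{g\in G}$. Let $\nu$ be the normal bundle, so that $V=\nu_x\oplus T_x$ for each $x\in M$. The map $(x,v)\mapsto x+v$ identifies a small open disk bundle in $\nu$ with an invariant neighborhood $U\subseteq V$ of $M$.

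Write $(v,a,w)$ for a point of $\nu\oplus E\oplus T$. By the Thom isomorphism for $T$, there is a unique class $u\in A^V_M(\nu\oplus E)$ such that
\begin{equation}\label{eq:u}
u(v,a)\,\tau_T(w)=\iota(v+w)\,\tau_E(a)\qquad\text{in }A^{V+2n}_M(\nu\oplus E\oplus T).
\end{equation}

\begin{definition}\label{def:euler} The \textit{Euler number} of $E$ is $n(E)=\int u(v,0)\in\pi_0^GA$, where $u(v,0)$ is regarded as a class in $A^V_M(U)$.
\end{definition}

\begin{remark} This is the usual pushforward of the Euler class $e(E)=\tau_E(0)$. Setting $a=0$ in \eqref{eq:u} shows that $u(v,0)$ is the image of $e(E)$ under the suspension and Thom isomorphisms
\[
A^{2n}(M)\cong A_M^{V+2n}(M\times V)=A_M^{V+2n}(\nu\oplus T)\cong A^V_M(\nu).
\]
In \cite[Definition~5.3]{Bra} the last group is written $A^{TM}(M)$, and $\int$ is written $(\pi_M)_*$. Thus $n(E)$ is the Euler number defined there, for the relative orientation given by the Thom classes of $E$ and $T$.
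\end{remark}

\begin{theorem}\label{thm:formula} In Setup~\ref{setup}, we have $n(E)=\sum_{G\cdot x\subseteq Z}\Tr_{G_x}^G(1)$. In particular, $n(E)$ does not depend on the embedding, and the sum does not depend on $\sigma$.
\end{theorem}

\begin{proof} \textit{Step 1: move the zero section to $\sigma$.} Define $f\colon U\to\nu\oplus E$ by $f(x+v)=(v,\sigma(x))$. The equivariant homotopy $(v,t\sigma(x))$ keeps $U-M$ off the zero section, so $n(E)=\int f^*u$. Since $f^{-1}(M)=Z$, the class $f^*u$ is supported on $Z$. We may therefore integrate it over a neighborhood $Z\times D\subseteq U$ as in Example~\ref{ex:transfer}.

\textit{Step 2: replace $\sigma$ by its derivative.} For $(x,y)\in Z\times D$ and $0<t\le1$, put
\[
h_t(x,y)=t^{-1}f(x+ty),
\]
using scalar multiplication in the fibers of $\nu\oplus E$. Taylor's theorem in a local trivialization shows that $h_t$ extends continuously to $t=0$, with
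\[
h_0(x,v+w)=(v,d_x\sigma(w))\qquad(v\in\nu_x,\ w\in T_x).
\]
Each $h_t$ is equivariant and meets the zero section only where $y=0$. For $t=0$ this holds because $d_x\sigma$ is injective. Hence $f^*u=u(v,d\sigma(w))$ in $A^V_Z(Z\times D)$.

\textit{Step 3: identify the linear term.} Restrict \eqref{eq:u} to the fibers over $Z$, and substitute $(v,d\sigma(w),w')$ for $(v,a,w)$. Naturality gives $\tau_E(d\sigma(w))=\tau_T(w)$. So on $(\nu\oplus T\oplus T)|_Z$ we have
\[
u(v,d\sigma(w))\,\tau_T(w')=\iota(v+w')\,\tau_T(w)=\iota(v+w)\,\tau_T(w').
\]
The second equality holds because the swap $w\leftrightarrow w'$ is joined to the identity by a path in $\mathrm{GL}_2(\C)$, which acts on $T\oplus T$ by equivariant bundle automorphisms. The Thom isomorphism lets us cancel $\tau_T(w')$. Thus $f^*u=\iota(v+w)=\iota(y)$, and Example~\ref{ex:transfer} finishes the proof.
\end{proof}

\begin{example}\label{ex:classical} Take $G$ trivial and $A$ integral cohomology. We recover the classical fact that a section with simple zeros has exactly $\int_Mc_n(E)$ of them.
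\end{example}

\section{Conservation of orbits}\label{sec:orbits}

Here we apply Example~\ref{ex:classical} to fixed loci.

Let $H\le G$. The exponential map of an invariant metric shows that each component $F$ of $M^H$ is a closed submanifold, with $T_xF=(T_x)^H$. This is a complex subspace of $T_x$, so $F$ is almost complex. The $H$-invariant vectors in $E|_F$ form a complex subbundle $E^H_F$, namely the image of the idempotent $|H|^{-1}\sum_{h\in H}h$.

\begin{proposition}\label{prop:fixed} In Setup~\ref{setup}, for every subgroup $H\le G$ we have
\[
|Z(\sigma)^H|=\sum_F\int_Fc_{\mathrm{top}}(E^H_F),
\]
summed over the components $F$ of $M^H$ with $\dim_\C F=\operatorname{rank}E^H_F$.
\end{proposition}

\begin{proof} Let $F$ be any component of $M^H$. By equivariance, $\sigma$ restricts to a section of $E^H_F$, with zero set $Z\cap F$. At a zero $x$, the derivative of this section is the restriction $(T_x)^H\to(E_x)^H$ of $d_x\sigma$. Since $d_x\sigma$ is an isomorphism of complex $H$-representations, this restriction is a complex linear isomorphism. So $Z\cap F$ is empty unless $\dim_\C F=\operatorname{rank}E^H_F$, and in that case Example~\ref{ex:classical} counts it.
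\end{proof}

\begin{theorem}\label{thm:orbits} If $\sigma$ and $\sigma'$ are two sections as in Setup~\ref{setup}, then $Z(\sigma)\cong Z(\sigma')$ as $G$-sets.
\end{theorem}

\begin{proof} By Proposition~\ref{prop:fixed}, the finite $G$-sets $X=Z(\sigma)$ and $Y=Z(\sigma')$ satisfy $|X^H|=|Y^H|$ for all $H\le G$. We recall Burnside's proof that any two such sets are isomorphic. If $X$ is empty, so is $Y$. Otherwise choose $H$ maximal with $X^H\ne\emptyset$, and pick $x\in X^H$ and $y\in Y^H$. By maximality both points have stabilizer exactly $H$, so their orbits are isomorphic. Removing these two orbits preserves the equalities, and we conclude by induction on $|X|$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lines on a symmetric cubic surface}\label{sec:27}

In this section we use Proposition~\ref{prop:fixed} to compute an example. Let $M$ be the Grassmannian of 2-planes in the permutation representation $\C^4$ of $S_4$, and let $E=\Sym^3\mathcal S^*$, where $\mathcal S$ is the tautological bundle. A symmetric cubic form gives an equivariant section of $E$ whose zeros are the lines on the surface. If the surface is smooth, there are 27 zeros and all are simple \cite[Chapter~6]{EH}.

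\begin{lemma}\label{lem:marks} The permutations $(1\,2)$, $(1\,2)(3\,4)$, $(1\,2\,3)$ and $(1\,2\,3\,4)$ fix exactly $3$, $7$, $0$ and $1$ of the lines, respectively.
\end{lemma}

\begin{proof} Let $H=\langle g\rangle$. The components of $M^H$ are indexed by the eigenvalues of $g$ on the plane $L\subseteq\C^4$. The fiber of $E^H_F$ at $L$ is spanned by the invariant monomials among $s^3,s^2t,st^2,t^3$, where $s,t$ are eigencoordinates on $L$. Comparing ranks with dimensions leaves only the following components.
\[
\begin{array}{c|c|c|c|c}
g&\text{eigenvalues on }L&F&E^H_F&\int_Fc_{\mathrm{top}}\\ \hline
(1\,2)&1,-1&\CP^2&\cO(3)\oplus\cO(1)&3\\
(1\,2)(3\,4)&1,-1&\CP^1\times\CP^1&\cO(3,0)\oplus\cO(1,2)&6\\
(1\,2)(3\,4)&-1,-1&\text{point}&0&1\\
(1\,2\,3\,4)&i,-i&\text{point}&0&1
\end{array}
\]
For $(1\,2\,3)$ nothing contributes, since $s^3$ and $t^3$ are always invariant while $\dim_\C F\le1$.
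\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:27}] By Lemma~\ref{lem:marks} every stabilizer is a 2-group. Since 27 is odd, some orbit is $S_4/D_8$. In that orbit $(1\,2)$, $(1\,2)(3\,4)$ and $(1\,2\,3\,4)$ fix $1$, $3$ and $1$ lines, so among the other 24 lines they fix $2$, $4$ and $0$. In particular, no remaining stabilizer contains a 4-cycle. The possible stabilizers, with the fixed point counts on the corresponding orbits, are as follows.
\[
\begin{array}{c|ccccc}
\text{stabilizer}&1&\langle(1\,2)\rangle&\langle(1\,2)(3\,4)\rangle&\langle(1\,2),(3\,4)\rangle&\text{normal Klein group}\\ \hline
\text{fixed by }(1\,2)&0&2&0&2&0\\
\text{fixed by }(1\,2)(3\,4)&0&0&4&2&6
\end{array}
\]
The totals $2$ and $4$ force one orbit $S_4/\langle(1\,2)\rangle$ and one orbit $S_4/\langle(1\,2)(3\,4)\rangle$. These account for all 24 lines.
\end{proof}

\end{document}
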